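# A short proof that two slice discs can be made to meet in a trivial knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each component of a 2-link bounds a 3-disc in $B^5$, but it is not known whether the discs can be chosen disjoint. Ogasa showed that, for two components, they can be chosen to meet in one circle which is unknotted in both. We give a simpler proof. We fix one disc, choose the intersection in advance, and find the other disc by running Kervaire's slicing argument in the exterior of the first. The same proof covers every even dimension. We also prove Ogasa's odd-dimensional statement.

## 1. Definitions

Manifolds are smooth and oriented, and corners are rounded without comment. Throughout, $n\ge2$, $m=\lfloor n/2\rfloor$ and $I=[0,1]$.

An *$n$-knot* is a submanifold $K\subset S^{n+2}$ which is PL homeomorphic to $S^n$. An *$n$-link* will mean a pair $L=(K_1,K_2)$ of disjoint $n$-knots. A *Seifert hypersurface* for $K$ is a compact connected hypersurface of $S^{n+2}$ bounded by $K$. If $K_1$ and $K_2$ have disjoint Seifert hypersurfaces, $L$ is a *boundary link*.

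A *slice disc* for $K$ is a properly embedded $(n+1)$-disc in $B^{n+3}$ bounded by $K$. A *concordance cylinder* from $K$ to $K'$ is a properly embedded copy of $K\times I$ in $S^{n+2}\times I$ with ends $K\times0$ and $K'\times1$. An $(n-1)$-sphere in the interior of such a disc or cylinder is a *trivial knot* if it bounds an embedded $n$-disc there.

A *framing* is a trivialization of the stable tangent bundle. Boundaries and hypersurfaces inherit framings. A manifold *over $Y$* is a manifold with a map to $Y$, where $Y$ will always be a point or $S^1$. Cobordisms between manifolds with boundary are products along the boundary. A cobordism is *built on $P$* with certain handles if it is $P\times I$ with these handles attached.

A map is *$k$-connected* if it is bijective on $\pi_j$ for $j<k$ and onto on $\pi_k$. A pair is $k$-connected if its inclusion is.

## 2. Open problems

Kervaire [3] proved that every even-dimensional knot has a slice disc. The corresponding question for links is unanswered.

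**Problem 2.1.** Do the components of an even-dimensional link always have disjoint slice discs?

For $n=2$, see [1] for partial results and [6] for a recent account. In odd dimensions, Cochran and Orr [2] found links which are not even concordant to boundary links.

## 3. Ogasa's problem

Ogasa [7] approached Problem 2.1 through the following question.

**Problem 3.1.** How simple can the intersection of slice discs for $K_1$ and $K_2$ be made, as a submanifold of each disc?

His answer is stated in §4. His proof is written for $n=2$, with the remark that other dimensions are similar. It modifies two Seifert hypersurfaces, their intersection surface and the ambient manifold together.

First he attaches nested handles along half of a symplectic basis, to make the surface a sphere. This uses Orr's theorem [8] that the Sato–Levine invariant [9] vanishes. An isotopy then turns the sphere into an annulus, and more nested handles turn the hypersurfaces into discs. Finally he identifies the new ambient 5-manifold, pushes the discs into it, and embeds it in $B^5$.

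## 4. Main results

The following statements are Ogasa's, and we keep his numbering.

**Theorem 4.1.** *If $n$ is even, the components of any $n$-link have slice discs $D_1,D_2$ which meet transversely in one $(n-1)$-sphere, and this sphere is a trivial knot in both discs.*

**Theorem 4.1.1.** *In particular, the components of any 2-link bound 3-discs in $B^5$ which meet transversely in one circle, unknotted in both.*

**Theorem 4.2.** *For any $n$-link $(K_1,K_2)$ there are a boundary link $(K_1',K_2')$ and concordance cylinders $C_i$ from $K_i$ to $K_i'$ which meet transversely in one $(n-1)$-sphere, and this sphere is a trivial knot in both cylinders.*

The idea of our proof is that the exterior of a trivial knot in an $(n+1)$-disc is a punctured $D^n\times S^1$. In low degrees this has the homotopy groups of a circle, and so does the exterior of Kervaire's slice disc $D_2$. We can therefore run Kervaire's argument in the exterior of $D_2$, aiming at a punctured $D^n\times S^1$ instead of a disc. The ambient ball never changes, and no intersection has to be simplified.

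**Note.** The three lemmas of §5 are known in substance, and we prove them for completeness. Lemmas 1 and 2 are standard handle trading and Kervaire's embedding argument [3], with a map to $Y$ carried along. Lemma 3 is the stable form of Orr's theorem, which [7] quotes. The short construction after Lemma 3 is what replaces the argument described in §3.

Related methods appear in Cochran [1], who slices 2-links using bordism over a group, and in Sunukjian [10], who does ambient surgery in complements with cyclic fundamental group. Section 6 adapts Levine's concordance to a simple knot [5]. Nothing here settles Problem 2.1.

## 5. Proof of Theorem 4.1

The three lemmas hold for both parities of $n$.

**Lemma 1.** *Let $W$ be a connected framed cobordism over $Y$ between $P$ and a possibly empty manifold. Suppose that $d=\dim P>2m$ and that $P\to Y$ is $m$-connected. Then interior framed surgeries over $Y$ turn $W$ into a cobordism built on $P$ with handles of index $>m$.*

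**Proof of Lemma 1.** Build $W$ on $P$ without 0-handles, and suppose that the lowest index is $k\le m$. Since $P\to Y$ is $k$-connected, the core of each $k$-handle can be completed by a $k$-disc in $P\times1$ to a sphere which is null-homotopic in $Y$. Since $2k<d$, these discs can be taken embedded and disjoint. So $P\times I$ with its $k$-handles is the boundary connected sum of $P\times I$ with tubular neighbourhoods of these spheres.

The spheres lie below the middle dimension, so they admit framed surgeries [4, §§5–6]. The map to $Y$ extends over the surgeries. Each summand $S^k\times D^{d+1-k}$ becomes $D^{k+1}\times S^{d-k}$. Thus each $k$-handle is replaced by a handle of index $d-k>m$. Reorder the handles and repeat. ∎

**Lemma 2.** *Let $Z$ be a compact framed $(n+3)$-manifold with an $(m+1)$-connected map $\psi:Z\to Y$. Let $V$ be a compact hypersurface of $\partial Z$, with the inherited framing and map to $Y$. Let $W$ be a framed cobordism over $Y$, built on $V$ with handles of index $\le m+1$. Then the inclusion of $V$ extends to an embedding $W\subset Z$ such that $W\cap\partial Z=V$ and $(Z,Z-W)$ is $(n+1-m)$-connected.*

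**Proof of Lemma 2.** By the connectivity of $\psi$, the inclusion of $V$ extends to a map $f:W\to Z$. Embed $V\times I$ across a collar of $\partial Z$. We add the handles one at a time, keeping the embedding homotopic to $f$ and compatible with the framings.

Let $N$ be the union of the collar with a thickening of the handles already embedded. Their cores have codimension at least $n+2-m>m+1$. Let $D^k\times D^{n+2-k}$ be the next handle. By general position, $f$ provides a core disc for it with interior outside $N$. This disc can be taken embedded, because $2k<n+3$.

The normal bundle of the disc has rank $r=n+3-k>k$. Along the boundary it is trivialized by the factor $D^{n+2-k}$ and the normal to $W$. The framings of $W$ and $Z$ extend this to a stable trivialization over the disc. Since $\pi_k(O,O(r))=0$, that extension is homotopic rel boundary to a genuine trivialization. Use it to thicken the disc to the required handle.

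When all the handles are embedded, $Z-W\simeq Z-N$. The last assertion now follows from the codimension of the cores. ∎

Fix an $n$-link $L=(K_1,K_2)$ and Seifert hypersurfaces $V_1,V_2$ with $V_1\cap K_2=\emptyset$. This is possible because $K_2$ is simply connected, so that a map $S^{n+2}-K_1\to S^1$ defining a Seifert hypersurface can be made constant on $K_2$.

**Lemma 3 (Orr).** *Let $\psi$ be a map from the exterior of $K_2$ to $S^1$ which is constant near $K_1$. If $V_1$ is framed cobordant to $\Delta$, then $(V_1,\psi)$ is framed cobordant over $S^1$ to $\Delta$ with the constant map.*

To my recollection Orr's argument also uses iterated Hopf maps, and no novelty is claimed for the following proof.

**Proof of Lemma 3.** The class of $V_1\cup-\Delta$ in $\Omega^{fr}_{n+1}(S^1)=\Omega^{fr}_{n+1}\oplus\Omega^{fr}_n$ is $(0,[F])$, where $F$ is a regular fibre of $\psi|V_1$. We must show that $[F]=0$.

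Let $X$ be the exterior of $L$. Let $\widetilde X$ be the infinite cyclic cover obtained by cutting along $V_1$, with deck transformation $t$, and fix a lift of $V_1$. Let $T=K_1\times\mathbb R\subset\partial\widetilde X$.

Represent classes $a_i\in H^1(\widetilde X)=H^1(\widetilde X,T)$ by maps $(\widetilde X,T)\to(S^1,*)$. Intersecting $V_1$ with generic fibres of these maps defines $\langle a_1,\dots,a_k\rangle\in\Omega^{fr}_{n+1-k}$. By Pontryagin–Thom, this is the stable map $S^{n+1}\to V_1/\partial V_1\to S^k$ given by the framing and $a_1\wedge\dots\wedge a_k$. The bracket has three properties.

1. It vanishes if two entries are equal, since we can then use disjoint fibres.

2. If $\eta\in\Omega_1^{fr}$ is the Hopf class, then
$$\langle\dots,a+b,\dots\rangle=\langle\dots,a,\dots\rangle+\langle\dots,b,\dots\rangle+\eta\langle\dots,a,b,\dots\rangle .$$
Indeed, the Hopf construction on the multiplication $S^1\times S^1\to S^1$ is the Hopf map. So the multiplication is stably the sum of the two projections and of $\eta$ composed with the collapse to $S^2$.

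3. It is unchanged when $t^*$ is applied to all entries. To see this, intersect the fibres with the fundamental domain between $V_1$ and $tV_1$. The resulting framed cobordism has extra boundary only in $K_2\times S^1$. There the maps may be taken to factor through $S^1$, as $H^1(K_2)=0$. So the extra boundary consists of copies of $K_2$, each the framed boundary of a copy of $V_2$.

Alexander duality gives $H^2(X)=0$, so $t^*-1$ is onto on $H^1(\widetilde X)$ by the Wang sequence. Let $y_1$ be the pull-back of $\psi$, so that $t^*y_1=y_1$. Choose $y_2,y_3,\dots$ with $t^*y_{j+1}=y_j+y_{j+1}$, and put $b_k=\langle y_1,\dots,y_k\rangle$.

Apply $t^*$ to the entries of $\langle y_1,\dots,y_{k-1},y_{k+1}\rangle$. By (1) and (2), an entry $y_{j-1}+y_j$ which follows $y_{j-1}$ may be replaced by $y_j$. Working from left to right, we get
$$\begin{aligned}\langle y_1,\dots,y_{k-1},y_{k+1}\rangle&=\langle y_1,\dots,y_{k-1},y_k+y_{k+1}\rangle\\&=b_k+\langle y_1,\dots,y_{k-1},y_{k+1}\rangle+\eta\, b_{k+1}.\end{aligned}$$
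Hence $b_k=-\eta b_{k+1}$. Therefore $[F]=b_1=\eta^4b_5=0$, because $\eta^4\in\Omega_4^{fr}=0$. ∎

We now let $n=2m$ and construct the discs. In a cobordism of dimension $2m+2$, handles of index $>m$ on one end are handles of index $\le m+1$ on the other. So Lemma 2 applies to the output of Lemma 1.

Each $V_i$ is framed cobordant to a disc $\Delta_i$. Indeed, $K_i$ has a slice disc $\Delta_i$ by Kervaire's theorem. The circle-valued map defining $V_i$ extends over the exterior of $\Delta_i$, as the projection on $\Delta_i\times S^1$. A regular fibre is the cobordism. We always discard closed components of cobordisms.

**The first disc.** Apply Lemmas 1 and 2 to the cobordism from $V_2$ to $\Delta_2$, with $Y$ a point and $Z=B^{n+3}$. We get $W_2\subset B^{n+3}$ with $\partial W_2=V_2\cup D_2$, where $D_2$ is a slice disc for $K_2$. By Lemma 1, $W_2$ is $m$-connected. By Lemma 2, so is $B^{n+3}-W_2$.

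Let $D_2\times B^2$ be a tubular neighbourhood of $D_2$ missing $V_1$, and let $E$ be its exterior. The infinite cyclic cover of $E$ is, up to homotopy, a chain of copies of $B^{n+3}-W_2$ glued along copies of $W_2$. It is $m$-connected by van Kampen, Mayer–Vietoris and Hurewicz. So the map $\psi:E\to S^1$ given by linking number with $D_2$ is $(m+1)$-connected. After a homotopy, $\psi$ is constant near $K_1$.

**The second disc.** Choose an $n$-disc $\delta\subset\operatorname{Int}D_2$, and put
$$Q=\delta\times\partial B^2\subset\partial E .$$
By Lemma 3, $V_1$ is framed cobordant over $S^1$ to $\Delta_1$. Add $Q\times I$ and one connecting 1-handle. This gives a connected framed cobordism over $S^1$ from $V_1\amalg Q\subset\partial E$ to the interior connected sum $P=\Delta_1\#Q$.

The manifold $P$ is $D^n\times S^1$ with an open ball removed, so $P\to S^1$ is $m$-connected. Apply Lemmas 1 and 2 with $Y=S^1$ and $Z=E$. They give a properly embedded copy of $P$ in $E$ with boundary $K_1\amalg\partial Q$. Put
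$$D_1=P\cup(\partial\delta\times B^2)\;\cong\;\Delta_1\,\#\,\partial(\delta\times B^2)\;\cong\;\Delta_1 .$$
Then $D_1$ is a slice disc for $K_1$, and it meets $D_2$ transversely in $\partial\delta\times0$. This sphere bounds $\delta$ in $D_2$. In $D_1$ it bounds the disc $(\partial\delta\times\rho)\cup(\delta\times p)$, where $\rho$ is a radius of $B^2$ ending at $p\in\partial B^2$.

This proves Theorems 4.1 and 4.1.1. ∎

**Note.** The second step uses only the connectivity of $\psi$. So for a 2-link, $D_2$ may be any prescribed slice disc with $\pi_1(B^5-D_2)\cong\mathbb Z$.

## 6. Proof of Theorem 4.2

Suppose first that $n$ is even. Take small disjoint balls centred at a point of $D_1$ and a point of $D_2$, away from the two $n$-discs just described. Join them by a tube missing $D_1\cup D_2$, and remove the interior of the resulting ball from $B^{n+3}$. What remains of $D_1$ and $D_2$ is the required pair of cylinders, ending at the trivial link.

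From now on $n=2m+1$ with $m\ge1$. We repeat the two steps of §5. The Seifert hypersurfaces need no longer be cobordant to discs, so we move what is left of them to $S^{n+2}\times1$. For this we use one more published result.

**Wall's theorem** [11, Theorem 3]. *If a compact connected cobordism of dimension $d$ is $r$-connected relative to one end, and $r\le d-4$, then it is built on that end with handles of index $>r$.*

Call a compact $(n+1)$-manifold *thin* if it is $m$-connected and is a union of handles of index $\le m+1$. Each $V_i$ is framed cobordant to a thin manifold $\Delta_i$. To see this, apply Lemma 1 with $W=V_i$, $P=K_i$ and $Y$ a point, and turn the handles upside down.

**Lemma 4.** *Let $Z,\psi,V$ be as in Lemma 2. Let $X'\subset\partial Z-V$ be a compact $(n+2)$-manifold such that $(Z,X')$ is $(m+1)$-connected. Suppose that a connected framed cobordism over $Y$ joins $V$ to $P=\Delta\#Q$, where $\Delta$ is thin and $P\to Y$ is $(m+1)$-connected. Then there is a compact hypersurface $U\subset Z$ with the following properties.*

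1. *$U\cap\partial Z=V\amalg A$, where $A\subset\operatorname{Int}X'$ is thin.*
2. *The rest of $\partial U$ is a copy of $(\partial\Delta\times I)\#Q$ joining $\partial V$ to $\partial A$.*
3. *The pair $(Z-U,X'-A)$ is $(m+1)$-connected. If $Q$ is a sphere, so is $(U,A)$.*

**Proof of Lemma 4.** Apply Lemma 1, and consider the $(m+1)$-handles on $P$. Their attaching spheres are null-homotopic in $Y$, hence in $P$. Homotopic embeddings of a closed $m$-manifold in a $(2m+2)$-manifold are isotopic, so these spheres form a trivial link in a ball. Surgery on them adds to $\Delta$ connected summands which are $S^{m+1}$-bundles over $S^{m+1}$. This keeps $\Delta$ thin.

Replace $\Delta$ and $P$ by the results of this surgery, and discard its trace. The remaining cobordism $W$ is built on $P$ with handles of index $\ge m+2$, and so on $V$ with handles of index $\le m+1$. Embed it in $Z$ by Lemma 2.

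Form the sum with $Q$ inside an open boundary collar of $\Delta$, and let $A_0\subset P$ be $\Delta$ with that collar removed. Let $Z_0$ be the closure of the complement of a bicollar $W\times[-1,1]$ in $Z$. Regard $Z_0$ as a cobordism between $X'$ and the rest $M$ of its boundary, so that $A_0\subset M$.

By Lemma 2, $(Z,Z_0)$ is $(m+2)$-connected, so $(Z_0,X')$ is $(m+1)$-connected. Since $\dim Z_0=2m+4$ and $m+1\le2m$, Wall's theorem builds $Z_0$ on $X'$ with handles of index $\ge m+2$.

Seen from $M$, these handles have attaching spheres of dimension $\le m+1$, in levels of dimension $2m+3$. Since $A_0$ has a spine of dimension $\le m+1$, general position lets us attach them all away from $A_0$. So a product $A_0\times I$ runs through $Z_0$ from $A_0$ to a copy $A\subset X'$.

Put $U=W\cup(A_0\times I)$. Then (1) and (2) hold by construction. The complement of the product in $Z_0$ is built on $X'-A$ with handles of index $\ge m+2$, which gives the first half of (3). If $Q$ is a sphere, then $(U,A)\simeq(W,P)$, which gives the second half. ∎

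**The first cylinder.** Apply Lemma 4 with $Y$ a point, $Z=S^{n+2}\times I$, $X'=S^{n+2}\times1$, $V=V_2\times0$, $\Delta=\Delta_2$ and $Q$ a sphere. We get $U_2$, $A_2$ and a concordance cylinder $C_2$ from $K_2$ to $K_2'=\partial A_2$. Let $E$ be the exterior of $C_2$, and let $E'\subset\partial E$ be the exterior of $K_2'$.

Up to homotopy, the pair $(E,E')$ is obtained by gluing $(Z-U_2,X'-A_2)$ to itself along $(U_2,A_2)$. So it is $(m+1)$-connected by (3).

The manifold $A_2$ is $m$-connected, and so is $S^{n+2}-A_2$ by general position. As in §5, the infinite cyclic cover of $E'$ is then $m$-connected. Hence the linking number map $\psi:E\to S^1$ is $(m+1)$-connected. Make it constant near $K_1$.

**The second cylinder.** Choose an $n$-disc $\delta\subset\operatorname{Int}C_2$, and put $Q=\delta\times\partial B^2\subset\partial E$. As in §5, Lemma 3 gives a connected framed cobordism over $S^1$ from $V_1\amalg Q$ to $\Delta_1\#Q$. The map $\Delta_1\#Q\to S^1$ is $(m+1)$-connected, because $\Delta_1$ is $m$-connected.

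Apply Lemma 4 with $Y=S^1$, $Z=E$ and $X'=E'$. We get a thin $A_1\subset E'$ and a properly embedded $(K_1\times I)\#Q$ in $E$. Adding $\partial\delta\times B^2$ gives a concordance cylinder $C_1$ from $K_1$ to $K_1'=\partial A_1$. Exactly as in §5, $C_1$ meets $C_2$ transversely in $\partial\delta\times0$, which is a trivial knot in both.

Finally, $A_1$ is simply connected, so a map $E'\to S^1$ defining a Seifert hypersurface for $K_2'$ can be made constant on $A_1$. A regular fibre then gives a Seifert hypersurface for $K_2'$ disjoint from $A_1$. Thus $(K_1',K_2')$ is a boundary link. This proves Theorem 4.2. ∎
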